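\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{\noindent{\it Proof.}\quad}
\newcommand{\hB}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\ch}{{\bf ch}}
\newcommand{\cD}{{\cal D}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}

\title{The $\eta$-form and the generalized Maslov index
without index theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the Bismut-Cheeger $\eta$-form \cite{BC} of a Dirac operator
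on $[0,1]$ whose boundary conditions are given by two Lagrangian subspaces
depending on a point of a manifold $B$. For a single pair of subspaces the
$\eta$-invariant is known in closed form \cite{CLM}, \cite{LW}, and its cyclic
sum over a triple is the Maslov index \cite{CLM}, \cite{B}. Bunke and Koch
\cite{BK} extended the second fact to families. They exhibit the sum of three
$\eta$-forms as the boundary term of a family index theorem on a surface with six
cylindrical ends, and then determine the index bundle. Wahl \cite{W} obtained a
version over $C^*$-algebras by the same route.

We give a direct proof of the theorem of Bunke and Koch. Let $(V,\Omega)$ be a
finite-dimensional Hilbert space with a hermitean symplectic structure, and let
$L_0,L_1,L_2\subset B\times V$ be smooth families of pairwise transverse
Lagrangian subspaces. Define a form $Q$ on $L_0$ by $Q(x_0):=\Omega(x_1,x_2)$,
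where $x_0=x_1+x_2$ with $x_j\in L_j$. Let $L_0^+$ and $L_0^-$ be its positive
and negative eigenbundles.

\begin{theorem}[Bunke-Koch]\label{main}\mbox{}\\
{\bf (1)} The form $\eta(L_0,L_1)+\eta(L_1,L_2)+\eta(L_2,L_0)$ is closed.\\
{\bf (2)} Its cohomology class $\tau(L_0,L_1,L_2)$ equals
$\ch(L_0^+)-\ch(L_0^-)$.
\end{theorem}

As in \cite{BK}, the Chern character is represented by $\tr\ee^{-\nabla^2}$.
Both sides of (2) become real classes when their components of degree $2k$ are
divided by $(2\pi\ii)^k$.

The proof rests on the observation that the curvature of the superconnection
differs from the square of the Dirac operator only by a boundary term of finite
rank. The $\eta$-form is therefore an integral of traces of matrices
(Proposition \ref{formula}). Such an explicit formula was asked for at the end of
\cite{BK}. Differentiating it gives (1), and a deformation of the triple reduces
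(2) to the integral of $\sin^{2k}x$. We use no index theorem, no heat kernel
asymptotics and no result of \cite{BK}.

Several of the ingredients are borrowed. The description of Lagrangian boundary
conditions by unitary matrices is familiar from \cite{CLM}, \cite{LW}, \cite{KL}.
Passing from heat operators to resolvents by a Laplace transform is an idea of
Quillen \cite{Q}. The calculation in Section \ref{cocycle} is the usual
transgression for a pair of flat connections, compare \cite{BL}. In other
settings, $\eta$-forms appear as primitives of the odd Chern character in
\cite{MR}. In Section \ref{class}, the first step is a variant of a deformation
in \cite[Section 4]{BK}, and the last step is the standard compatibility of the
Chern character with Bott periodicity.

\section{Definition and evaluation of $\eta(L_0,L_1)$}

We write $\Omega(x,y)=(Ix,y)$, where $I^2=-1$, $I^*=-I$ and $\tr I=0$. A subspace
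$L$ is Lagrangian if $IL=L^\perp$. Given transverse families $L_0,L_1$, let
$\cD(b)$ be the selfadjoint operator on $L^2([0,1],V)$ defined by
$D=I\frac{d}{dt}$ and the boundary conditions $f(0)\in L_0(b)$, $f(1)\in L_1(b)$.

Let $C_1=\C\oplus\C\sigma$ with $\sigma^2=1$. The generator $\sigma$ is odd, so
it anticommutes with one-forms and with the differential $d$ of $B$. On the
trivial bundle with fibre $L^2([0,1],V)\otimes C_1$ we have the superconnection
$$A_s=d+\sqrt{s}\,\sigma\cD\ ,\qquad s>0\ .$$

\begin{ddd}\label{def}
The form $\eta(L_0,L_1)$ is the finite part at $z=0$ of the meromorphic
continuation of
$$\eta(z):=\frac{1}{2\sqrt{\pi}}\int_0^\infty
\Tr^{even}\big(\cD\,\ee^{-A_s^2}\big)\,s^{z-1/2}\,ds\ ,\qquad\Ree z>1\ .$$
\end{ddd}

Here $\Tr^{even}$ is the part of even form degree of the trace. The trace over
$C_1$ contributes a factor $2$.

\medskip\noindent
\underline{Remark:} This is the definition of \cite[Section 2]{BK}. There the
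superconnection is written as $WA_sW^*$, with a local family $W$ of unitary
multiplication operators which makes the domain of $W\cD W^*$ constant. The
conjugation does not affect the trace.\footnote{In \cite{BK} the connection
$W\circ d\circ W^*$ is also written as $d-d(\log W)$, which agrees with it at the
centre of the germ. The first expression is the one which is used there, and
which makes the definition independent of $W$.}

One point is left implicit in \cite{BK}. As for the square of any unbounded
operator, the domain of $A_s^2$ consists of those $F$ for which both $F$ and
$A_sF$ satisfy the boundary conditions. This matters because $d$ does not
preserve the boundary conditions, while as a differential expression $A_s^2$ is
just $sD^2$. If one used the domain of $\cD^2$ instead, then $\eta(L_0,L_1)$
would have no components of positive degree, and Theorem \ref{main}\,(2) would be
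false (see the example in Section \ref{class}).

\medskip
Let $V_\pm:=\ker(I\mp\ii)$. A subspace is Lagrangian exactly if it is the graph
$\{v+uv\,|\,v\in V_+\}$ of a unitary map $u:V_+\to V_-$. Let $u_j$ correspond to
$L_j$. With respect to $V=V_+\oplus V_-$ we put
\begin{equation}\label{T}
T:=\begin{pmatrix}0&u_0^{-1}\\u_1&0\end{pmatrix},\qquad
\theta:=T^{-1}dT=\begin{pmatrix}u_1^{-1}du_1&0\\0&-du_0\,u_0^{-1}\end{pmatrix}.
\end{equation}
The matrix $T$ is unitary, and $\ker(T-1)=L_0\cap L_1=0$. Thus for all
$\lambda\in\R$ we can define the matrix-valued one-forms
$$\alpha_\lambda:=(T-\ee^\lambda)^{-1}dT\ ,\qquad
X:=\alpha_{-\lambda}-\alpha_\lambda\ ,\qquad
Y:=\alpha_{-\lambda}+\alpha_\lambda\ .$$
A dot denotes the derivative with respect to $\lambda$. For $\lambda\to\infty$ we
have $X=\theta+O(\ee^{-\lambda})$ and $\dot Y=O(\ee^{-\lambda})$, locally
uniformly on $B$ and with all derivatives.

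\begin{prop}\label{formula}
The components $\eta_{2k}$ of $\eta(L_0,L_1)$ are
$$\eta_0=\tr\Big(1+\frac{\ii}{\pi}\log T\Big)\ ,\qquad
\eta_{2k}=\frac{k!}{\pi\ii\,(2k)!}\int_0^\infty
\tr\big(\dot Y X^{2k-1}\big)\,d\lambda\quad(k\ge1)\ ,$$
where the eigenvalues of $\log T$ are taken in $\ii\,(0,2\pi)$.
\end{prop}

\proof
The unitary map $f\mapsto F$, $F(t):=f_+(1-t)+f_-(t)$, does not depend on $b$. It
transforms $\cD$ into
$$D=-\ii\frac{d}{dt}\ ,\qquad F(1)=TF(0)\ ,$$
and we work with this operator. For $\nu\in\R$ let $\Pi_\nu$ be the orthogonal
projection onto $\ker(T-\ee^{\ii\nu})$. The eigenfunctions with eigenvalue $\nu$
are $\ee^{\ii\nu t}v$, $v\in\Pi_\nu V$. Sums over $\nu$ will run over the
spectrum, which is a finite union of cosets of $2\pi\Z$ and does not contain $0$.

In degree zero $\eta(z)=\pi^{-1/2}\Gamma(z+\frac12)\sum_\nu
\sign(\nu)|\nu|^{-2z}\tr\Pi_\nu$. The Hurwitz zeta function satisfies
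$\zeta(0,a)=\frac12-a$. Hence each eigenvalue $\ee^{\ii\nu}$ of $T$,
$0<\nu<2\pi$, contributes $1-\nu/\pi$ at $z=0$. This is the formula for $\eta_0$.

Next we compute the curvature. The Fourier coefficients
$\hat G(\nu):=\Pi_\nu\int_0^1\ee^{-\ii\nu t}G(t)\,dt$ of any smooth $G$ satisfy
$$\widehat{DG}(\nu)=\nu\,\hat G(\nu)-\ii\,\Pi_\nu T^{-1}\big(G(1)-TG(0)\big)\ .$$
Let $F$ be in the domain of $A_s^2$. We apply $d$ to $F(1)=TF(0)$ and compare
with the boundary condition for $A_sF$. This gives
$$(DF)(1)-T(DF)(0)=-s^{-1/2}\sigma\,dT\,F(0)\ .$$
Therefore $\widehat{A_s^2F}(\nu)=s\nu^2\hat F(\nu)+\ii\sqrt s\,\Pi_\nu\sigma\theta
F(0)$. In terms of the evaluation map $\delta F:=F(0)$, which is continuous on
the domain of $\cD$, this says
$$A_s^2=s\cD^2+\ii\sqrt s\,\delta^*\sigma\theta\,\delta\ .$$

We iterate Duhamel's formula for this perturbation. The resulting Volterra series
for $\ee^{-A_s^2}$ is finite because $\theta$ is a one-form. Fix $k\ge1$. Since
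$(-\ii\sigma\theta)^2=\theta^2$, the part of degree $2k$ of $\cD\ee^{-A_s^2}$ is
$s^k\int_{\Delta^{2k}}N(sr)\,dr$. Here $\Delta^{2k}$ is the standard simplex, and
$$N(r):=\cD\ee^{-r_0\cD^2}\,\delta^*\theta\delta\,\ee^{-r_1\cD^2}\cdots
\delta^*\theta\delta\,\ee^{-r_{2k}\cD^2}\ ,\qquad r\in\R_+^{2k+1}\ .$$
Only one estimate is needed. We have
$\delta\varphi(\cD)\delta^*=\sum_\nu\varphi(\nu)\Pi_\nu$ for decaying $\varphi$,
and $\sum_\nu|\nu|^m\ee^{-\rho\nu^2}\le C\rho^{-(m+1)/2}\ee^{-c\rho}$ for
$\rho>0$, $m=0,2$, with some $c>0$. As $N(r)$ has bounded rank, its trace norm is
at most
$$C\,\ee^{-c|r|}\;r_0^{-3/4}\,(r_1\cdots r_{2k-1})^{-1/2}\,r_{2k}^{-1/4}\ ,
\qquad |r|:=r_0+\dots+r_{2k}\ .$$
The product of powers is integrable over $\Delta^{2k}$ and homogeneous of degree
$-k-\frac12$. Hence the following integrals converge absolutely for
$0<\Ree z<k+\frac12$, and
\begin{align}
\eta_{2k}(z)&=\frac1{\sqrt\pi}\int_{\R_+^{2k+1}}|r|^{z-k-1/2}\,\Tr N(r)\,dr
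\nonumber\\
&=\frac{2}{\sqrt\pi\,\Gamma(k+\frac12-z)}\int_0^\infty\lambda^{2k-2z}
\int_{\R_+^{2k+1}}\ee^{-\lambda^2|r|}\,\Tr N(r)\,dr\,d\lambda\ .\label{laplace}
\end{align}
By cyclicity of the trace the inner integral equals
$\tr\big(K_1\theta\,(K_0\theta)^{2k-1}\big)$, where
$$K_0:=\sum_\nu\frac{\Pi_\nu}{\nu^2+\lambda^2}\ ,\qquad
K_1:=\sum_\nu\frac{\nu\,\Pi_\nu}{(\nu^2+\lambda^2)^2}\ .$$
The partial fraction expansion of $\coth$, summed symmetrically, gives
$$\sum_\nu\frac{\Pi_\nu}{\lambda-\ii\nu}
=\frac12\,\frac{\ee^\lambda+T}{\ee^\lambda-T}\ ,\qquad\mbox{so that}\qquad
\alpha_\lambda=\Big(\frac12-\sum_\nu\frac{\Pi_\nu}{\lambda-\ii\nu}\Big)\theta\ .$$
It follows that $X=2\lambda K_0\theta$ and $\dot Y=4\ii\lambda K_1\theta$. Thus
(\ref{laplace}) becomes
$$\eta_{2k}(z)=\frac{1}{\ii\,4^k\sqrt\pi\,\Gamma(k+\frac12-z)}
\int_0^\infty\lambda^{-2z}\,\tr\big(\dot YX^{2k-1}\big)\,d\lambda\ .$$
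The trace is $O(\lambda^{2k})$ at $0$ and decays exponentially at infinity, so
the right-hand side is holomorphic for $\Ree z<k+\frac12$. We put $z=0$ and use
$4^k\,\Gamma(k+\frac12)=\sqrt\pi\,(2k)!/k!$.
\hB

\section{The cocycle property}\label{cocycle}

For a smooth family $u$ of isomorphisms between two fixed vector spaces we put
$$\omega(u):=\frac{\ii}{\pi}\sum_{k\ge0}\frac{k!}{(2k+1)!}\,
\tr\,(u^{-1}du)^{2k+1}\ .$$
Up to normalization this is the odd Chern character form. It is closed, since
$d(u^{-1}du)=-(u^{-1}du)^2$ and even powers of a matrix-valued one-form have
trace zero.

\begin{prop}\label{deta}
We have $d\eta(L_0,L_1)=\omega(u_1)-\omega(u_0)$.
\end{prop}

Summing over the three pairs, we obtain Theorem \ref{main}\,(1).

\medskip
\proof
By (\ref{T}) the right-hand side is $\omega(T)$. Clearly
$d\eta_0=\frac{\ii}{\pi}\tr\theta$. Now let $k\ge1$. Since
$\alpha_\lambda=(T-\ee^\lambda)^{-1}d(T-\ee^\lambda)$, we have
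$d\alpha_\lambda=-\alpha_\lambda^2$, and therefore
$$dX=-\tfrac12(XY+YX)\ ,\qquad dY=-\tfrac12(X^2+Y^2)\ .$$
Let $\nabla:=d+\frac12[Y,\cdot\,]$, with the graded commutator. The first
equation and the $\lambda$-derivative of the second read
$$\nabla X=0\ ,\qquad\nabla\dot Y=-\tfrac12(\dot XX+X\dot X)\ .$$
Because $d\circ\tr=\tr\circ\nabla$, we get
$$d\tr\big(\dot YX^{2k-1}\big)=-\tr\big(\dot XX^{2k}\big)
=-\frac1{2k+1}\,\frac{\partial}{\partial\lambda}\tr X^{2k+1}\ .$$
We integrate from $\lambda=0$, where $X=0$, to $\lambda=\infty$, where
$X=\theta$. By Proposition \ref{formula} the result is
$d\eta_{2k}=\frac{\ii}{\pi}\frac{k!}{(2k+1)!}\tr\theta^{2k+1}$.
\hB

\section{The class $\tau(L_0,L_1,L_2)$}\label{class}

We write $\equiv$ for equality modulo exact forms. If $\beta$ is a form on
$[x_0,x_1]\times B$, then $\int_{x_0}^{x_1}\beta$ denotes the integral over $x$
of the coefficient of $dx$, with $dx$ written on the left. The homotopy formula
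states that
\begin{equation}\label{stokes}
\beta|_{x=x_1}-\beta|_{x=x_0}\equiv\int_{x_0}^{x_1}d\beta\ .
\end{equation}
By Proposition \ref{formula} the $\eta$-form commutes with pull-back, so we can
apply (\ref{stokes}) to deformations of the Lagrangian families.

\begin{lem}\label{zero}
For every Lagrangian family $L$ we have $\eta(L,IL)=0$.
\end{lem}

\proof
The unitary map $f(t)\mapsto If(1-t)$ preserves the boundary conditions, commutes
with $d$, and anticommutes with $I\frac{d}{dt}$. It therefore changes the sign of
the factor $\cD$ in Definition \ref{def}, and replaces $\sigma$ by $-\sigma$ in
$A_s$. The part of even degree of $\ee^{-A_s^2}$ contains only even powers of
$\sigma$. Hence $\eta(z)=-\eta(z)$.
\hB

\noindent{\it Proof of Theorem \ref{main}\,(2).}\quad
There are three steps.

\medskip\noindent
{\bf 1.} We deform the triple into a normal form. The Lagrangian subspaces
transverse to $L_0$ are the spaces $\{Sy+Iy\,|\,y\in L_0\}$, with $S$ a
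selfadjoint endomorphism of $L_0$. Let $S_1,S_2$ correspond to $L_1,L_2$. These
two subspaces are transverse exactly if $S_2-S_1$ is invertible. If
$x_1=S_1y+Iy$ and $x_2=-S_2y-Iy$, then $x_0=(S_1-S_2)y$ and
$$Q(x_0)=\big((S_2-S_1)y,y\big)=\big((S_2-S_1)^{-1}x_0,x_0\big)\ .$$
So $L_0^\pm$ is the $\pm1$-eigenbundle of $\ve:=\sign(S_2-S_1)$. Along the path
$$\big((1-\rho)S_1,\ (1-\rho)S_2+\rho\,\ve\big)\ ,\qquad0\le\rho\le1\ ,$$
the difference of the two entries stays invertible. By part (1) over
$[0,1]\times B$ and (\ref{stokes}), the class $\tau$ does not change along this
path. We may thus assume that $S_1=0$ and $S_2=\ve$.

We identify $B\times V_+$ with $L_0$ by $v\mapsto v+u_0v$, so that $\ve$ becomes
a family of selfadjoint involutions of $V_+$. Then $u_1=-u_0$ and
$u_2=u_0(\ve-\ii)(\ve+\ii)^{-1}=-\ii u_0\ve$.

\medskip\noindent
{\bf 2.} We express $\tau$ through $\omega$. Let $g:=\ee^{-\ii x\ve}$, considered
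on $\R/2\pi\Z\times B$, and let $L(x)$ be the graph of $u_0g$. Then
$$L(0)=L_0\ ,\qquad L(\pi/2)=L_2\ ,\qquad L(\pi)=L_1=IL_0\ ,$$
and $L(x)$, $L(x')$ are transverse unless $x-x'\in2\pi\Z$. Lemma \ref{zero} gives
$\eta(L_0,L_1)=\eta(L_1,L_0)=0$. We apply (\ref{stokes}) and Proposition
\ref{deta} to $\eta(L_1,L(x))$ for $x\in[0,\pi/2]$, and to $\eta(L(x),L_0)$ for
$x\in[\pi/2,\pi]$. Since $\omega(u_0)$ and $\omega(u_1)$ do not contain $dx$, we
obtain
$$\eta(L_1,L_2)\equiv\int_0^{\pi/2}\omega(u_0g)\ ,\qquad
\eta(L_2,L_0)\equiv\int_{\pi/2}^{\pi}\omega(u_0g)\ .$$
The shift $x\mapsto x+\pi$ changes only the sign of $g$ and so preserves
$\omega(u_0g)$. Hence $\tau$ is represented by
$\frac12\int_0^{2\pi}\omega(u_0g)$.

Let $R_\phi$ be the rotation of $V_+\oplus V_+$ by the angle $\phi\in[0,\pi/2]$.
Then $\diag(u_0,1)R_\phi\diag(g,1)R_\phi^{-1}$ is a homotopy from $\diag(u_0g,1)$
to $\diag(u_0,g)$. As $\omega$ is closed, $\omega(u_0g)\equiv\omega(u_0)+\omega(g)$
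on $\R/2\pi\Z\times B$. Integration over the circle takes exact forms to exact
forms and annihilates $\omega(u_0)$. So $\tau$ is represented by
$\frac12\int_0^{2\pi}\omega(g)$.

\medskip\noindent
{\bf 3.} We compute this integral. From $g=\cos x-\ii\ve\sin x$ we get
$$g^{-1}dg=-\ii\ve\,dx-\ii\sin x\;g^{-1}d\ve\ .$$
Since $d\ve$ anticommutes with $\ve$, we have $(g^{-1}d\ve)^2=(d\ve)^2$. The part
of $\tr(g^{-1}dg)^{2k+1}$ which contains $dx$ is therefore
$$-\ii\,(2k+1)(-1)^k\sin^{2k}x\;dx\wedge\tr\big(\ve\,(d\ve)^{2k}\big)\ .$$
Using $\frac12\int_0^{2\pi}\sin^{2k}x\,dx=\pi\,(2k)!/(4^k\,k!^2)$ we find
$$\frac12\int_0^{2\pi}\omega(g)
=\sum_{k\ge0}\frac{(-1)^k}{4^k\,k!}\tr\big(\ve\,(d\ve)^{2k}\big)
=\tr\big(\ve\,\ee^{-(d\ve)^2/4}\big)\ .$$
The projection onto $L_0^\pm$ is $P_\pm=\frac12(1\pm\ve)$, and the connection
$P_\pm\circ d$ has curvature $P_\pm(dP_\pm)^2=P_\pm(d\ve)^2/4$. Since
$\ve=P_+-P_-$, the last form represents $\ch(L_0^+)-\ch(L_0^-)$.
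\hB

\noindent
\underline{Example:} The following variant of an example in \cite{BK} shows that
the components of positive degree are needed. Let $V_+=V_-=\C^2$ and $B=P^1\C$.
Let $\ve$ be $1$ on the tautological bundle $H$ and $-1$ on $H^\perp$, and take
$u_0=1$, $u_1=-1$, $u_2=-\ii\ve$. Then $\tau(L_0,L_1,L_2)=\ch(H)-\ch(H^\perp)$.
This class vanishes in degree zero, and in degree two it is a non-zero multiple
of $c_1(H)$.

\end{document}
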